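\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Oscillator codes, Weil index, and Gauss sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81P73; Secondary 11E81, 43A25, 81V27}

\begin{document}

\begin{abstract}
We prove that a periodic planar stabilizer code on oscillators with finitely many anyons has Gauss sum $1$, by computing the Weil index of an infinite-dimensional quadratic space in two ways. For bosonic codes this confirms a conjecture of Qi and Shirley. We also show that such codes are classified by their anyons.
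\end{abstract}

\maketitle

\section{Introduction.}

Stabilizer codes on a planar lattice supply the basic solvable models of abelian topological order. The anyons of a code form an abelian group $A$, and their spins form a quadratic function $q:A\to\R/\Z$. If $A$ is finite and $q$ is non-degenerate, then the Gauss sum
\[
\gamma(A,q)=|A|^{-1/2}\sum_{a\in A}e^{2\pi i q(a)}
\]
equals $e^{2\pi i c/8}$, where $c$ is the chiral central charge \cite{K}. The anyon theory is called achiral if $\gamma(A,q)=1$, or equivalently if it is the discriminant form of an even lattice of signature $0$.

For periodic codes on finite-dimensional qudits the possible $(A,q)$ are known. J.~Haah treated qudits of prime dimension \cite{H1}. Every theory with a Lagrangian subgroup was realized in \cite{E}, and B.~Ruba and B.~Yang proved that there are no others \cite{RY2}. The situation changes when the sites carry oscillators. The continuous-variable codes of \cite{M} realize achiral theories which have no Lagrangian subgroup. Recently M.~Qi and W.~Shirley realized all achiral abelian theories in this way, and conjectured that no chiral one can occur \cite{QS}. The obstruction of \cite{RY2} is not available for this problem, since its conclusion is false for oscillators.

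The present work obtains the correct obstruction from the Weil index \cite{W}. Let us recall it for a non-degenerate real quadratic space $(H,Q)$, where it is
\[
\gamma(H)=e^{\pi i\sign(H)/4}.
\]
The index does not change on passing to $K^\perp/K$, for a closed subgroup $K$ on which $Q$ is integral. Thus a Lagrangian subspace of $H$ forces $\gamma(H)=1$, while an even lattice $K\subset H$ gives
\[
\gamma(H)=\gamma(K^\perp/K,Q).
\]
No relation between the subspace and the lattice is required. D.~Liu and Y.~Zhu \cite{LZ} extended the index to non-locally compact groups, defining it on a subquotient $U^\perp/U$ for a suitable isotropic $U$. They derived product formulas by exhibiting a self-dual subgroup.

We apply this idea to an infinite-dimensional quadratic space $M$, built from three sectors of the plane. A product state gives a Lagrangian subspace of a finite-dimensional subquotient $H$ of $M$. The given code gives an isotropic subgroup of the same $H$, whose reduction is the group of anyons. Comparing the two, we find
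\begin{equation}\label{main}
\gamma(A,q)=1
\end{equation}
for every periodic code with finitely many anyons (Theorem \ref{periodic}). The stabilizer group may have both discrete and continuous generators, and rotors and qudits are allowed. We also treat non-periodic codes with discrete generators, under three regularity conditions (Theorem \ref{regular}). Since the anyons only see $c$ modulo $8$, one may still ask whether a code can hide a chiral invertible phase such as the $E_8$ state. We show that a periodic code is determined by $(A,q)$ up to ancillas and Gaussian automorphisms of finite range (Theorem \ref{class}). In particular a code without anyons is equivalent to a product state.

We do not consider infinite anyon groups, or the codes with fermionic modes which also appear in \cite{QS}. In the fermionic case the anyons alone place no condition on $c$, because adding $\la\pm1\ra$ to an odd lattice changes the signature and preserves the discriminant.

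The paper is arranged as follows. Section \ref{s2} collects what we need about the Weil index. Section \ref{s3} defines codes and anyons and gives the structure of periodic codes; the commutative algebra there adapts that of \cite{H1,RY1}. In Section \ref{s4} we construct $M$, whose form is modelled on the triple index of Wall and Kashiwara \cite{Wa,LV}. In Section \ref{s5} we prove \eqref{main} and the classification.

\section{Quadratic functions on locally compact groups}\label{s2}

\subsection{Reminder of Weil index}
For an even quadratic function $Q$ with values in $\R$ or $\R/\Z$, we write $b(v,w)=Q(v+w)-Q(v)-Q(w)$. For a subgroup $K$ we put
\[
K^\perp=\{v\mid b(v,K)\equiv0 \bmod \Z\}.
\]
If $K$ is a real subspace of a real quadratic space, this is the usual orthogonal.

A non-degenerate $Q$ on a locally compact abelian group $G$ has a Weil index $\gamma(G,Q)$, the phase of the Fourier transform of $e^{2\pi iQ}$. For finite groups and real vector spaces it is given by the formulas in the introduction.

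\begin{prop}[{\cite{W}, \cite[\S2.4]{LZ}}]\label{weil}
If $K\subset G$ is a closed subgroup with $Q(K)\equiv0$, then $\gamma(G,Q)=\gamma(K^\perp/K,Q)$.
\end{prop}

We use the following consequence, which is a form of Milgram's formula.

\begin{lemma}\label{milgram}
Let $(H,Q)$ be a non-degenerate real quadratic space of finite dimension, and $K\subset H$ a subgroup with $Q(K)\subset\Z$. Let $q$ be a quadratic function on a finite group $A$. Suppose there are surjective homomorphisms $\pi:Z\to K^\perp$ and $\tau:Z\to A$ with $Q\circ\pi\equiv q\circ\tau$. Then $q$ descends to $A/A^\perp$. This quotient is the discriminant form of an even lattice of signature $\sign(H)$, and $\gamma(A/A^\perp,q)=\gamma(H)$.
\end{lemma}

\begin{proof}
The closure $\bar K=K^{\perp\perp}$ is the radical of $b \bmod\Z$ on $K^\perp$, and $Q$ is integral on it. Hence $\pi^{-1}(\bar K)=\tau^{-1}(A^\perp)$, and $K^\perp/\bar K\cong A/A^\perp$ as quadratic groups. The identity component $V$ of $\bar K$ is an isotropic subspace. The discrete subgroup $\bar K/V$ of $V^\perp/V$ has finite index in its dual $K^\perp/V$, so it is an even lattice of full rank. The last assertion follows from Proposition \ref{weil}.
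\end{proof}

\subsection{Warm-up for codes}
Take $H=\R^2$, $Q(x,y)=x^2-2y^2$ and $K=\Z^2$. Then $K^\perp/K$ has order $8$, so it has no Lagrangian subgroup. Its Gauss sum is nevertheless $1$, because $H$ contains the isotropic line $x=\sqrt2\,y$. This is the theory $U(1)_2\times U(1)_{-4}$ realized in \cite{M}. Our proof produces the same picture for a general code, with the stabilizers in the role of $K$ and a product state in the role of the irrational line.

\section{Stabilizer codes on oscillators}\label{s3}

\subsection{Codes and anyons}
At each site $s\in\Z^2$ we place finitely many oscillators, whose phase space is a real symplectic space $P_s$. Put
\[
P=\bigoplus_sP_s,\qquad \wh P=\prod_sP_s.
\]
The sum $\omega(p,p')$ of the local symplectic forms is defined when the supports of $p,p'\in\wh P$ have finite intersection. The displacement operators attached to $p,p'\in P$ have commutator $e^{2\pi i\omega(p,p')}$. The words \emph{near a set} mean within some bounded distance of it, and \emph{almost all} means all but finitely many.

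\begin{defn}{\rm
Let $\mathcal G,\mathcal G'$ be families in $P$, whose members are called discrete and continuous generators. Each generator is located at a site and is supported within a fixed distance of it, and finitely many are located at each site. The group
\[
S=\sum_{g\in\mathcal G}\Z g+\sum_{h\in\mathcal G'}\R h
\]
is a {\bf code} if $S=\{p\in P\mid\omega(p,S)\subset\Z\}$. It is a {\bf lattice code} if $\mathcal G'$ is empty. It is {\bf periodic} if the spaces $P_s$ and the two families are invariant under $\Z^2$.}
\end{defn}

One inclusion in the definition says that the stabilizers commute. The other is the usual condition of topological order. A \emph{sum of generators} is a possibly infinite sum, with integer coefficients on $\mathcal G$ and real coefficients on $\mathcal G'$. Such sums lie in
\[
\wh S=\{p\in\wh P\mid\omega(p,S)\subset\Z\}.
\]

A {\bf syndrome} is a homomorphism $\chi:S\to\R/\Z$ which is continuous on each $\R h$ and vanishes on almost all of the groups $\Z g$ and $\R h$. The group $A=A(S)$ of {\bf anyons} is the group of syndromes modulo those of the form $\omega(p,\cdot)$, $p\in P$.

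Let $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(-1,-1)$, with indices taken modulo $3$. Let $\rho_j$ be the ray spanned by $u_j$, let $Y_j$ be the cone spanned by $u_{j-1},u_{j+1}$, and let $X_j=-Y_j$. The ray $\rho_j$ divides the sector $X_j$ into two halves: $X_j^+$ adjacent to $X_{j+1}$, and $X_j^-$ adjacent to $X_{j-1}$. We regard both $\{X_j\}$ and $\{Y_j\}$ as partitions of $\Z^2$, assigning boundary points arbitrarily.

A {\bf junction} for $\chi$ is a triple $t=(t_1,t_2,t_3)$, where $t_j\in\wh P$ is supported near $\rho_j$ and $\omega(t_j,\cdot)\equiv\chi$ on $S$. The {\bf spin} of the anyon $[\chi]$ is
\begin{equation}\label{spin}
q([\chi])=\omega(t_1,t_2)+\omega(t_2,t_3)+\omega(t_3,t_1)\bmod\Z.
\end{equation}
This is the formula of Levin and Wen \cite{LW}, up to a choice of orientation which replaces $q$ by $-q$. We check below that it is well defined for the codes we consider.

\smallskip
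\noindent{\bf Example 3.1.1.} On one oscillator, the lattice $\Z^2\subset\R^2$ is the GKP state \cite{GKP}, and the line $\R\times0$ is a position eigenstate. Products of these are codes without anyons. Adding such modes to a code is called adding \emph{ancillas}, and it changes neither $A$ nor $q$.

\smallskip
\noindent{\bf Example 3.1.2.} The phase space of a qudit of dimension $d$ is the symplectic reduction of $\R^2$ by $\sqrt d\,\Z^2$. That of a rotor is the reduction by $\Z\times0$. Taking preimages turns a stabilizer code on qudits, rotors and oscillators into a code in our sense, with the same anyons and spins.

\subsection{Regular lattice codes}

\begin{defn}{\rm
A lattice code $\Lambda$ with finitely many anyons is {\bf regular} if it satisfies the following.

R1. Each $P_s$ lies in the real span of the generators located within a fixed distance of $s$.

R2. Every syndrome has a junction.

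R3. Every $p\in\wh\Lambda$ supported near $X_j$ is a sum of generators located near $X_j$.}
\end{defn}

We shall often use this observation, which holds for any code $S$.
\begin{itemize}
\item[$(*)$] Let $s$ be a sum of generators located near a closed cone $C$. Let $p\in\wh S$ be supported near a union of closed cones meeting $C$ only at the origin. Then $\omega(s,p)\in\Z$.
\end{itemize}
Indeed, only finitely many of the generators meet the support of $p$.

If $t_j$ is changed by an element $s\in\wh\Lambda$ supported near $\rho_j$, then \eqref{spin} changes by $\omega(s,t_{j+1}-t_{j-1})$. This is an integer by R3 and $(*)$. Adding the same $p\in P$ to all $t_j$ does not change \eqref{spin}. So $q$ is a well-defined quadratic function on the anyons of a regular code.

\subsection{Periodic codes}
Let $R=\Z[x^{\pm1},y^{\pm1}]$ and $R_\R=R\otimes\R$, acting by translations. By Swan's theorem \cite{S}, finitely generated projective modules over $R$, $R\otimes\Q$ and $R_\R$ are free.

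For a finitely generated $R$-module $N$, let $N^\dagger$ be the module of homomorphisms $N\to\Z$ that vanish on almost all translates of each element. It is $\Hom_R(N,R)$ twisted by the involution $x\mapsto x^{-1}$, $y\mapsto y^{-1}$. For $R_\R$-modules we define $N^\dagger$ in the same way with real linear functionals.

Two periodic codes are {\bf equivalent} if, after enlarging the unit cell and adding ancillas, an $R_\R$-linear symplectic isomorphism carries one onto the other. Such an isomorphism is a Gaussian automorphism of finite range. It preserves anyons, junctions and spins.

\begin{prop}\label{structure}
A periodic code with finitely many anyons is equivalent to a periodic lattice code $\Lambda$ such that $\Lambda\otimes\R=P$ and $\omega$ identifies $\Lambda$ with $\Lambda^\dagger$.
\end{prop}

\begin{proof}
Let $W$ be the real span of $S$, and $S_c$ that of the continuous generators. Consider the map $P\to W^\dagger$ given by $\omega$. Reduction modulo $\Z$ maps its cokernel to $A$. The kernel of this last map is countable, since only countably many elements of $W^\dagger$ are integral on $S$. So the cokernel is a countable real vector space, hence zero.

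The kernel of $P\to W^\dagger$ is a real subspace of $S$ containing $S_c$. It equals $S_c$ because $S/S_c$ is countable. Thus
\begin{equation}\label{PW}
P/S_c\cong W^\dagger .
\end{equation}
A dual module over the two-dimensional regular ring $R_\R$ is projective. Therefore $S_c$ is a free isotropic direct summand of $P$. As $2$ is invertible, there is an orthogonal decomposition $P=(S_c\oplus S_c')\oplus P'$ with $S'_c$ isotropic and dual to $S_c$. Then $S=S_c\oplus(S\cap P')$.

The pair $S_c\subset S_c\oplus S_c'$ is isomorphic to a product of position eigenstates. Replace it by a product of GKP states. The new code is equivalent to $S$: add ancillas to both codes and exchange the two summands. We may therefore assume that $S=\Lambda$ is a lattice code.

On any finite set of sites, $\Lambda$ cuts out a closed countable subgroup, which must be discrete. Hence $W=\Lambda\otimes\R$, and \eqref{PW} reads $P=\Lambda^\dagger\otimes\R$. The definition of a code now says that $\Lambda=\Lambda^\dagger$.
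\end{proof}

Let $\Lambda$ be as in the proposition. It is a dual module over the three-dimensional regular ring $R$. So it has projective dimension at most $1$, and it is locally free at primes of height at most $2$. In particular $\Ext^1_R(\Lambda,R)$ is finite. Choose a free resolution
\[
0\to F_1\to F_0\xrightarrow{\ \sigma\ }\Lambda\to0,
\]
where $F_0$ has the generators as a $\Z$-basis. Splicing it with its dual gives a complex
\[
E_\bullet:\qquad F_1\to F_0\to F_0^\dagger\to F_1^\dagger
\]
in degrees $3,2,1,0$, with differential $d$. It is a free resolution of the finite module $H_0(E)$. Its $1$-cycles are $\Lambda$ and its real $1$-cycles are $P$, via $p\mapsto\omega(p,\sigma\,\cdot)$. The same holds for $\wh\Lambda$ and $\wh P$ in the complex $\wh E$ of chains with arbitrary support.

A syndrome $\chi$ lifts to some $\varphi\in E_1\otimes\R$, and $d\varphi$ is integral. Since $E\otimes\R$ is exact, $\chi\mapsto[d\varphi]$ gives an isomorphism
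\begin{equation}\label{AH}
A\cong H_0(E).
\end{equation}

\begin{prop}\label{isregular}
The code $\Lambda$ is regular, and $q$ is non-degenerate.
\end{prop}

\begin{proof}
R1 follows from $\Lambda\otimes\R=P$ and periodicity. Let $T$ be the translation by a positive multiple of $u_j$ which acts trivially on $A$. Then $1-T=dh+hd$ for an $R$-linear homotopy $h$ of $E$. If $z$ is a cycle of $\wh E$ supported near $C=\rho_j$ or $C=X_j$, then
\begin{equation}\label{push}
z=d\Big(\sum_{k\ge0}T^khz\Big).
\end{equation}
The sum is locally finite and is supported near $C$. In degree $1$ this gives R3. In degree $0$ it gives $d\varphi=dv_j$ with $v_j\in\wh E_1$ supported near $\rho_j$. The real cycles $\varphi-v_j$ form a junction for $\chi$, which proves R2.

Suppose $[\chi]\ne0$. By \eqref{AH}, some character of $H_0(E)$ is nonzero on $d\varphi$. Lift it to a functional $E_0\to\Q$, that is, to an element $c\in\wh{F_1\otimes\Q}$. Then $z=dc$ is integral, $\sigma z=0$, and $\varphi(z)\notin\Z$.

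Put $y_j=\sigma(1_{Y_j}z)\in\wh\Lambda$. This vector is supported near $\rho_{j-1}\cup\rho_{j+1}$, and $y_1+y_2+y_3=0$. Let $t'_3$ be the part of $y_2$ along $\rho_3$, and set $t_1'=t_3'-y_2$ and $t_2'=t_3'+y_1$. Then $t'_j$ is supported near $\rho_j$ and $t'_{j+1}-t'_{j-1}=y_j$. So $t'$ is a junction for some syndrome. If $t$ is a junction for $\chi$, the polarization of \eqref{spin} at $(t,t')$ is
\[
\sum_j\omega(t_j,y_j)\equiv\sum_j\varphi(1_{Y_j}z)=\varphi(z)\not\equiv0.\qedhere
\]
\end{proof}

\section{Weil index for the phase space of a code}\label{s4}

In this section $\Lambda$ is a regular lattice code, not necessarily periodic.

\subsection{Rational coordinates}
Cutting the plane site by site is unsuitable for us, because the projection of $\Lambda$ to one side of the cut need not be closed. We cut in coordinates which are rational for $\Lambda$.

\begin{lemma}\label{basis}
After adding GKP ancillas, $P$ has bases $(e_\alpha)$ and $(e^*_\alpha)$ with $\omega(e_\alpha,e^*_\beta)=\delta_{\alpha\beta}$ and with the following properties. Each index $\alpha$ is located at a site, with finitely many at each site. The vectors $e_\alpha$ and $e^*_\alpha$ are supported within a fixed distance of that site, and both have a nonzero multiple in $\Lambda$.
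\end{lemma}

\begin{proof}
If $\Lambda$ is as in Proposition \ref{structure}, then $\Lambda\otimes\Q$ is projective over $R\otimes\Q$, hence free. We take for $(e_\alpha)$ the translates of a basis.

In general, $P=\Lambda\otimes\R$ by R1 and the discreteness argument in Proposition \ref{structure}. Let $F$ be the $\Q$-vector space with the generators as basis. By R1, some endomorphism of $F\otimes\R$ of finite range kills the relations and induces the identity on $P$. Apply a $\Q$-linear retraction $\R\to\Q$ to its matrix entries. We get an endomorphism of $F$ with the same properties. So $\Lambda\otimes\Q$ is the image of an idempotent in the category of $\Z^2$-graded $\Q$-vector spaces with finite-dimensional pieces and maps of finite range.

By \cite{PW}, the Grothendieck group of the idempotent completion of this category is $K_{-2}(\Q)=0$. Hence $(\Lambda\otimes\Q)\oplus F'\cong F'$ for some graded space $F'$, by maps of finite range. Adding $\dim F'_s$ GKP modes at each site $s$ gives the basis $(e_\alpha)$.

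In both cases the coordinate functionals have finite range, so they are of the form $\omega(\cdot,e_\alpha^*)$ with $e^*_\alpha$ supported as required. The vector $e^*_\alpha$ pairs rationally with the finitely many generators that it meets. Thus a multiple of it lies in $\Lambda$.
\end{proof}

Fix $r$ which bounds these supports, and such that $\omega(e_\alpha,e_\beta)=\omega(e^*_\alpha,e^*_\beta)=0$ whenever $\alpha$ and $\beta$ are more than $r$ apart. Every $p\in\wh P$ has two expansions
\[
p=\sum_\alpha p^\alpha e_\alpha=\sum_\alpha p_\alpha e^*_\alpha,\qquad
p^\alpha=\omega(p,e^*_\alpha),\quad p_\alpha=\omega(e_\alpha,p).
\]

\subsection{The quadratic space $M$}
Let $\cO_j$ be the space of $p\in\wh P$ which are supported near $X_j$ and satisfy
\[
p^\alpha=0\ \text{ for almost all }\alpha\in X_{j+1},\qquad
p_\alpha=0\ \text{ for almost all }\alpha\in X_{j-1}.
\]
For $p\in\cO_j$ and $p'\in\cO_{j+1}$ put
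\[
\la p,p'\ra=\sum_\alpha p^\alpha p'_\alpha .
\]
The sum is finite. In $X_{j+1}$ almost all $p^\alpha$ vanish, and in $X_j$ almost all $p'_\alpha$ vanish. In $X_{j-1}$ only finitely many $\alpha$ are close to both supports. We have $\la p,p'\ra=\omega(p,p')$ if one of the vectors lies in $P$, or if they are supported near cones which meet only at the origin. Define
\[
M=\cO_1\oplus\cO_2\oplus\cO_3,\qquad
Q(p)=\la p_1,p_2\ra+\la p_2,p_3\ra+\la p_3,p_1\ra .
\]
From now on $p_j$ denotes the component of $p\in M$ in $\cO_j$. Junctions belong to $M$, and on them $Q$ is the expression \eqref{spin}. If $f\in P$ is placed in the $j$-th summand, then
\begin{equation}\label{bf}
b(f,p)=\omega(f,p_{j+1}-p_{j-1}).
\end{equation}
In particular $\Delta=\{(f,f,f)\mid f\in P\}$ lies in the radical of $b$.

Let $B_j$ be the family consisting of
\begin{itemize}
\item the $e_\alpha$ with $\alpha\in X_j$ at distance greater than $r$ from $X_{j-1}$;
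\item the $e^*_\alpha$ with $\alpha\in X_j$ at distance greater than $r$ from $X_{j+1}$.
\end{itemize}
Let $B_j(\ell)$ consist of the members located at distance greater than $\ell$ from the origin. Let $U_j(\ell)$ be the space of their real linear combinations, finite or infinite. By the choice of $r$, every $u\in U_j(\ell)$ satisfies
\begin{equation}\label{exact}
u^\alpha=0\ \text{ for all }\alpha\in X_{j+1},\qquad u_\alpha=0\ \text{ for all }\alpha\in X_{j-1}.
\end{equation}
Thus $U(\ell)=\bigoplus_jU_j(\ell)$ is a subspace of $M$.

\begin{lemma}\label{tails}
For all sufficiently large $\ell$, the space $U(\ell)$ is isotropic and $M=P^3+U(\ell)$. For $p\in M$ and $u=\sum_{\beta\in B_j(\ell)}c_\beta\beta$ we have
\begin{equation}\label{cont}
b(u,p)=\sum_\beta c_\beta\,\omega(\beta,p_{j+1}-p_{j-1}),
\end{equation}
and almost all of the numbers $\omega(\beta,p_{j+1}-p_{j-1})$ vanish.
\end{lemma}

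\begin{proof}
Let $u\in U_j(\ell)$ and $u'\in U_{j+1}(\ell)$. By \eqref{exact}, a nonzero term $u^\alpha u'_\alpha$ requires $\alpha\in X_{j-1}$. Such an $\alpha$ is within $2r$ of both $X_j$ and $X_{j+1}$, and at distance at least $\ell-2r$ from the origin. This is impossible for large $\ell$. Hence $U(\ell)$ is isotropic.

Cut an element of $\cO_j$ along $\rho_j$ into two vectors, supported near $X_j^+$ and $X_j^-$. Expand the first in the $e_\alpha$ and the second in the $e^*_\alpha$. Almost all terms which occur belong to $B_j(\ell)$, so $\cO_j=P+U_j(\ell)$.

The remaining assertions are clear for $p\in P^3$. For $p\in U(\ell)$ they hold by isotropy.
\end{proof}

\subsection{Reduction to finite dimension}
Fix such an $\ell$ and write $U=U(\ell)$. Following \cite[\S2.5, \S4.3]{LZ}, we attach to $M$ the Weil index of the non-degenerate quadratic space
\[
H=U^\perp/(U^\perp\cap U^{\perp\perp}).
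\]
By Lemma \ref{tails}, any given element of $M$ lies in $U^\perp$ once $\ell$ is large enough.

\begin{lemma}\label{finite}
The space $H$ is finite-dimensional.
\end{lemma}

\begin{proof}
Both $U$ and $\Delta$ lie in the radical of $U^\perp$, and $M=P^3+U$. So it suffices to show that every $f\in P^3\cap U^\perp$ is congruent modulo $U+\Delta$ to a triple supported in a fixed disc. In this proof \emph{far} means outside a disc depending only on $\ell$ and $r$.

Put $w_j=f_{j+1}-f_{j-1}$. By \eqref{bf} it is orthogonal to $B_j(\ell)$. This family contains all far $e_\alpha$ within $10r$ of $\rho_j$, so $w_j$ vanishes at the far sites within $2r$ of $\rho_j$. It follows that each truncation $1_{Y_k}w_j$ is still orthogonal to the far members of $B_j$.

Consider the truncation $1_{Y_{j-1}}f$. Modulo $\Delta$, its components in the places $j-1$, $j$, $j+1$ are
\[
0,\qquad -1_{Y_{j-1}}w_{j+1},\qquad 1_{Y_{j-1}}w_j .
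\]
Expand the second vector in the $e_\alpha$. Its coefficients vanish for far $\alpha\in X_{j+1}$, by orthogonality to $e^*_\alpha\in B_{j+1}$. The other far $\alpha$ which occur lie in $X_j$ and are close to $Y_{j-1}$, so $e_\alpha\in B_j(\ell)$. In the same way, the far terms in the expansion of the third vector in the $e^*_\alpha$ belong to $B_{j+1}(\ell)$. Summing over $j$ proves the claim.
\end{proof}

The next statement lets isotropic subgroups of $M$ descend to $H$. It is the reason for using rational coordinates.

\begin{prop}\label{descent}
Let $\Gamma\subset M$ be a subgroup with $Q(\Gamma)\subset\Z$. Assume that $\Gamma$ is a real subspace, or that $\Gamma\subset\wh\Lambda^3$. If $K$ is the image of $\Gamma\cap U^\perp$ in $H$, then $K^\perp$ is the image of $\Gamma^\perp\cap U^\perp$.
\end{prop}

\begin{proof}
One inclusion is clear. For the other, let $v\in U^\perp$ represent an element of $K^\perp$. Let $B$ be the disjoint union of the $B_j(\ell)$. By Lemma \ref{tails} there is a homomorphism
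\[
\Phi:\Gamma\to\bigoplus_{\beta\in B}\R,\qquad p\mapsto\big(b(\beta,p)\big)_\beta ,
\]
with kernel $\Gamma\cap U^\perp$. The character $b(v,\cdot)\bmod\Z$ of $\Gamma$ factors through $\Phi(\Gamma)$.

Suppose $\Gamma\subset\wh\Lambda^3$, and choose integers $m_\beta>0$ with $m_\beta\beta\in\Lambda$. By \eqref{bf}, $\Phi(\Gamma)$ lies in the free abelian group $\bigoplus_\beta m_\beta^{-1}\Z$. The character extends to this group because $\R/\Z$ is divisible, and then lifts to a real linear functional $(c_\beta)$ on $\bigoplus_\beta\R$. If $\Gamma$ is a real subspace, such a functional exists by linear algebra.

Put $u=\sum_\beta c_\beta\beta\in U$. By \eqref{cont} we have $v-u\in\Gamma^\perp\cap U^\perp$, and $v-u$ has the same image in $H$ as $v$.
\end{proof}

\section{Gauss sum formula for anyons}\label{s5}

We keep $\Lambda$ and $M$ as in Section \ref{s4}. Choose a Lagrangian subspace $L_s$ in every $P_s$. Then $L=\bigoplus_sL_s$ is a code with continuous generators. It has no anyons, and it satisfies R2 and R3.

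Let $S$ be either $\Lambda$ or $L$. Denote by $S_j^\pm$ the group of elements of $\cO_j$ which are sums of generators of $S$ located near $X_j^\pm$, and put
\[
\Gamma_S=S_1^+\oplus S_2^+\oplus S_3^+\subset M .
\]

\begin{prop}\label{junction}
We have $Q(\Gamma_S)\subset\Z$, and $\Gamma_S^\perp$ contains all junctions for $S$. There is a homomorphism $\tau:\Gamma_S^\perp\to A(S)$ which sends a junction for $\chi$ to $[\chi]$ and satisfies $Q\equiv q\circ\tau$.
\end{prop}

\begin{proof}
Among the halves of $X_j$ and of $X_{j+1}$, only $X_j^+$ and $X_{j+1}^-$ share a ray. So $(*)$ gives
\begin{equation}\label{cross}
\la S_j^\epsilon,S_{j+1}^{\epsilon'}\ra\subset\Z\qquad\text{unless }(\epsilon,\epsilon')=(+,-).
\end{equation}
In particular $Q$ is integral on $\Gamma_S$. If $t$ is a junction and $s\in S_j^\pm$, then $(*)$ also gives
\begin{equation}\label{st}
b(s,t)=\omega(s,t_{j+1}-t_{j-1})\in\Z ,
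\end{equation}
because $\rho_{j\pm1}$ meets $X_j$ only at the origin. Thus $t\in\Gamma_S^\perp$.

Let $p\in\Gamma_S^\perp$. Since $S\subset S_j^+$, formula \eqref{bf} shows that $p_1,p_2,p_3$ define the same character $\chi$ of $S$. Almost every generator misses the support of one of them, so $\chi$ is a syndrome. We set $\tau(p)=[\chi]$.

By R2 there is a junction $t$ for $\chi$. By R3, $p_j-t_j$ is a sum of generators located near $X_j$. Dividing these generators by the line through $\rho_j$, we get
\[
p_j=t_j+s_j^++s_j^-,\qquad s_j^\pm\in S_j^\pm .
\]
Both $s_j^\pm$ do lie in $\cO_j$: far out along either boundary ray of $X_j$, one of them vanishes and the other equals $p_j$. Now \eqref{cross} and \eqref{st} yield
\[
Q(p)\equiv Q(t)+\sum_j\la s_j^+,s_{j+1}^-\ra,\qquad
\la s_j^+,s_{j+1}^-\ra\equiv b(s_j^+,p).
\]
The last number is an integer, because $s_j^+\in\Gamma_S$. Hence $Q(p)\equiv q([\chi])$.
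\end{proof}

\begin{theorem}\label{regular}
Let $(A,q)$ be the anyon theory of a regular lattice code. Then $q$ descends to $A/A^\perp$, and this quotient is the discriminant form of an even lattice of signature $0$. In particular $\gamma(A/A^\perp,q)=1$.
\end{theorem}

\begin{proof}
Choose a junction for each of the finitely many anyons of $\Lambda$. Take $\ell$ so large that all of them lie in $U^\perp$. We compute $\gamma(H)$ twice.

First take $S=L$. Then $\Gamma_L$ and $\Gamma_L^\perp$ are real subspaces. By Proposition \ref{junction}, $Q$ is integral on $\Gamma_L^\perp$, so it vanishes there. Let $K_L\subset H$ be the image of $\Gamma_L\cap U^\perp$. By Proposition \ref{descent}, both $K_L$ and $K_L^\perp$ are isotropic. Thus $K_L$ is a Lagrangian subspace, and $\sign(H)=0$.

Next take $S=\Lambda$. Let $K$ be the image of $\Gamma_\Lambda\cap U^\perp$, and let $Z=\Gamma_\Lambda^\perp\cap U^\perp$. The group $Z$ maps onto $K^\perp$ by Proposition \ref{descent}, and onto $A$ by the choice of $\ell$. Proposition \ref{junction} gives $Q\equiv q\circ\tau$ on $Z$. The theorem now follows from Lemma \ref{milgram}.
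\end{proof}

\subsection{Gauss sum formula for periodic codes}
Combining Theorem \ref{regular} with Propositions \ref{structure} and \ref{isregular}, we obtain the main result.

\begin{theorem}\label{periodic}
Let $S$ be a periodic code with finitely many anyons. Then its spin $q$ is non-degenerate, and
\[
|A|^{-1/2}\sum_{a\in A}e^{2\pi iq(a)}=1 .
\]
\end{theorem}

The converse, that every achiral theory is realized by an oscillator code, is the construction of \cite{QS}. Evaluating a few Gauss sums gives the following.

\begin{cor}
No periodic code on oscillators, rotors and qudits has as its anyon theory the semion theory, the three-fermion theory, or the theory $(\Z/p,\ a^2/p)$ for a prime $p\equiv3\bmod4$.
\end{cor}

\begin{proof}
The Gauss sums are $e^{\pi i/4}$, $-1$ and $i$. Apply Theorem \ref{periodic} and Example 3.1.2.
\end{proof}

\subsection{Classification of periodic codes}
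In this subsection all forms are translation invariant and of finite range. Let $N$ be a finitely generated $R$-module without $\Z$-torsion, such that $N\otimes\R$ is free over $R_\R$. A \emph{junction in $N$} is a triple $t_j\in\wh{N\otimes\R}$, supported near the rays $\rho_j$, whose differences are locally finite sums of generators of $N$.

Let $\delta$ be an integral alternating form on $N$. We call $\delta$ \emph{spinless} if $\sum_j\delta(t_j,t_{j+1})\in\Z$ for all junctions in $N$. We call it \emph{elementary} if it is the pull-back of the GKP form along an $R$-linear map $N\to R^{2m}$. Equivalently, it is the antisymmetrization of a finite sum of forms
\[
(v,w)\mapsto\sum_{s\in\Z^2}\phi(sv)\psi(sw),\qquad \phi,\psi\in N^\dagger .
\]
Elementary forms are spinless, since the GKP code has no anyons. Every integral alternating form on a free module is elementary.

The proof of the next lemma is related to the construction of commuting short string operators in \cite{H1,E}.

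\begin{lemma}\label{elementary}
Let $\Lambda$ be as in Proposition \ref{structure}, and assume that translations act trivially on $A$. Then every spinless form $\delta$ on $\Lambda$ is elementary.
\end{lemma}

\begin{proof}
Write $A=J'/J$ with lattices $J\subset J'$. Let $C_2\to C_1\to C_0$ be the cellular chain complex of the square lattice. Its tensor product with $J\to J'$ is a free resolution of $A$, whose module of $1$-cycles is
\[
N=C_1\otimes J+\partial C_2\otimes J'=\{v\in C_1\otimes J'\mid\partial v\in C_0\otimes J\}.
\]
By Schanuel's lemma, $\Lambda\oplus F'\cong N\oplus F$ with $F,F'$ free. Extend $\delta$ by zero on $F'$ and transport it to $N\oplus F$. The terms which involve $F$ are elementary. So we may assume that $\delta$ is a spinless form on $N$, and we extend it to a rational form on $C_1\otimes J'$.

Let $r_j$ be a lattice path from the origin $o$ along $\rho_j$, and let $D_j$ be the region with $\partial D_j=r_{j+1}-r_{j-1}$. For $l\in J'$, the triple $(r_j\otimes l)$ is a junction in $N$. We use the following facts on cochains of finite support, with any coefficients. A $1$-cocycle is the coboundary of a unique $0$-cochain. A $2$-cochain of sum zero is a coboundary.

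\emph{Step 1.} For $c\in C_2\otimes J'$, the function $\delta(\partial c,\cdot)\bmod\Z$ vanishes on $N$. Hence
\[
\delta(\partial c,v)\equiv\kappa(c,\partial v)
\]
for a unique $\Q/\Z$-valued form $\kappa$ on $(C_2\otimes J')\times(C_0\otimes A)$. The sum of $\kappa(c\otimes l,o\otimes l')$ over all faces $c$ is
\[
-\sum_j\delta(\partial D_j\otimes l,\ r_j\otimes l').
\]
This is an integer, as one sees by polarizing the condition that $\delta$ is spinless. Therefore $\kappa(c,\cdot)=\kappa'(\partial c,\cdot)$ for a form $\kappa'$ on $(C_1\otimes J')\times(C_0\otimes A)$.

Lift $\kappa'$ to a rational form $\tilde\kappa$ on $(C_1\otimes J')\times(C_0\otimes J')$. It is integral when the second argument lies in $C_0\otimes J$. Since $\partial N\subset C_0\otimes J$, the form
\[
\tilde\kappa(v,\partial w)-\tilde\kappa(w,\partial v)
\]
is elementary on $N$. After subtracting it from $\delta$, we have $\delta(\partial c,v)\in\Z$ for all $c\in C_2\otimes J'$ and $v\in C_1\otimes J'$.

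\emph{Step 2.} Now $\delta\bmod\Z$ is a cocycle in each variable. Hence
\[
\delta(v,w)\equiv\varepsilon(\partial v,\partial w)
\]
for a unique $\Q/\Z$-valued form $\varepsilon$ on $C_0\otimes J'$. By uniqueness, $\varepsilon$ is skew and vanishes on $(C_0\otimes J)\times(C_0\otimes J)$. The junction $(r_j\otimes l)$ gives $3\varepsilon(o\otimes l,o\otimes l)=0$, and skewness gives $2\varepsilon(o\otimes l,o\otimes l)=0$. So $\varepsilon$ is alternating, and it lifts to a rational alternating form $\tilde\varepsilon$.

The form $\tilde\varepsilon$ is integral on the free module $C_0\otimes J$. The form $\delta-\tilde\varepsilon(\partial\,\cdot,\partial\,\cdot)$ is integral on the free module $C_1\otimes J'$. Both therefore pull back to elementary forms on $N$, and the sum of these pull-backs is $\delta$.
\end{proof}

We also need the Laurent splitting of quadratic $L$-groups \cite{R}, which was applied to Clifford automata in \cite{H2}. For $k=\Z$ or $\R$ it gives an isomorphism, natural in $k$,
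\begin{equation}\label{split}
L_2(k[\Z^2])\cong L_2(k)\oplus L_1(k)^2\oplus L_0(k).
\end{equation}
Here $L_1(\Z)=0$, and the signature shows that $L_0(\Z)\to L_0(\R)$ is injective.

\begin{theorem}\label{class}
Two periodic codes with finitely many anyons are equivalent if and only if their anyon theories are isomorphic. In particular, a periodic code without anyons is equivalent to a product of GKP states.
\end{theorem}

\begin{proof}
Equivalent codes have isomorphic anyon theories. For the converse, let $\Lambda_1,\Lambda_2$ be as in Proposition \ref{structure}, and let $A_1\to A_2$ be an isomorphism preserving spins. Enlarge the unit cell so that translations act trivially on both groups.

Using \eqref{AH}, lift the isomorphism to a chain map between the two resolutions $E_\bullet$. On $1$-cycles it gives a map $f:\Lambda_1\to\Lambda_2$, which takes a junction for an anyon to a junction for its image. Hence $\delta=\omega_1-f^*\omega_2$ is spinless. By Lemma \ref{elementary}, $f$ extends to an isometric embedding
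\[
\Lambda_1\to\Lambda_2\oplus R^{2m}.
\]
Since $\Lambda_1=\Lambda_1^\dagger$, this embedding splits orthogonally:
\[
\Lambda_2\oplus R^{2m}=\Lambda_1\oplus V,\qquad V=V^\dagger .
\]
Comparing orders in \eqref{AH} shows that $\Ext^1_R(V,R)=0$. As $V$ has projective dimension at most $1$, it is projective, hence free.

Thus $V$ carries a unimodular skew-hermitian form over $R$. The diagonal values of this form have no constant term, so it admits a quadratic refinement and defines a class in $L_2(R)$. The class vanishes over $R_\R$, because $\Lambda_1\otimes\R$ and $\Lambda_2\otimes\R$ are hyperbolic. By \eqref{split} it comes from $L_2(\Z)$. Every unimodular alternating form over $\Z$ is standard, so $V\oplus R^{2a}\cong R^{2a'}$ as skew-hermitian modules, for some $a,a'$. We conclude that
\[
\Lambda_2\oplus R^{2(m+a)}\cong\Lambda_1\oplus R^{2a'}.
\]
Tensoring with $\R$ gives the required Gaussian isomorphism.
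\end{proof}

\end{document}
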